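# Counterexamples to van der Holst's conjectures on μ ≤ 5 and 4-flat graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Holst conjectured that a graph has Colin de Verdière invariant $\mu\le5$ if and only if it is 4-flat, and if and only if it has none of the 78 Heawood graphs as a minor. We show that no two of these three conditions are equivalent. We also disprove the conjecture of van der Holst and Pendavingh that $\mu\le5$ is equivalent to $\sigma\le5$. The counterexamples have eleven vertices and embed in the torus. We then characterize all toroidal graphs with $\sigma\le5$ in terms of a lattice polygon. All proofs can be checked by hand.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. The *Colin de Verdière invariant* $\mu(G)$ is the largest corank of a real symmetric matrix $M$, indexed by $V(G)$, with the following properties.

1. For $i\ne j$, we have $M_{ij}<0$ if $ij$ is an edge, and $M_{ij}=0$ otherwise.
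2. $M$ has exactly one negative eigenvalue.
3. (*Strong Arnold property.*) If $X$ is symmetric, $MX=0$, and $X_{ij}=0$ whenever $i,j$ are equal or adjacent, then $X=0$.

A graph has $\mu\le3$ if and only if it is planar [CdV]. It has $\mu\le4$ if and only if it is linklessly embeddable, or equivalently has no minor in the Petersen family [LS, RST]. Mattman, Naimi, Pavelescu and Pavelescu [MNPP] single out the characterization of $\mu\le5$ as an important open question. Their intrinsically knotted graphs with $\mu=5$, like an earlier graph of Foisy [F], show that knotless embeddability is not the answer.

### The conjectured answer

Let $X(G)$ be the 2-complex obtained by attaching a disc to every cycle of $G$. Van der Holst [H] calls $G$ *4-flat* if $X(G)$ embeds piecewise linearly in $\mathbb R^4$.

Van der Holst and Pendavingh [HP] defined a minor-monotone topological parameter $\sigma$. It satisfies $\sigma(G)\le5$ if and only if the mod 2 van Kampen obstruction of $X(G)$ vanishes ([HP, Theorem 30]; see also [KT, §1]).

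The *Heawood graphs* are the 78 graphs obtained from $K_7$ and $K_{3,3,1,1}$ by $\Delta Y$ and $Y\Delta$ moves. Each has 21 or 22 edges.

Heawood graphs have $\mu=6$ [H], and Kaluža and Tancer [KT] proved that $\mu\le\sigma$. Hence

$$
\text{4-flat}\ \Longrightarrow\ \sigma\le5\ \Longrightarrow\ \mu\le5\ \Longrightarrow\ \text{no Heawood minor}. \tag{1}
$$

The following equivalences have been conjectured.

- **(C1)** $\mu(G)\le5$ if and only if $G$ has no Heawood minor [H, §4].
- **(C2)** $\mu(G)\le5$ if and only if $G$ is 4-flat [H, Conjecture 3].
- **(C3)** $G$ is 4-flat if and only if it has no Heawood minor (implicit in [H]; see [GW, Conjecture 1.1]).
- **(C4)** $\mu(G)\le5$ if and only if $\sigma(G)\le5$ [HP, Conjecture 43].

Georgakopoulos and Winter [GW] proved that all 78 Heawood graphs are excluded minors for 4-flatness. To my knowledge, no other excluded minor was known for any class in (1). The conditions $\mu\le k$ and $\sigma\le k$ agree for $k\le4$ [HP] and were known to differ for $k\ge7$ [KT]. Conjecture (C1) is restated, and used as a hypothesis, in the 2026 paper [MPa].

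### New results

Write $C_n(a,b,\dots)$ for the graph on $\mathbb Z/n$ in which $i$ is adjacent to $i\pm a,\ i\pm b,\dots$. Put

$$A=C_{11}(1,3),\qquad B=A+\text{the edge }\{2,-2\}.$$

**Theorem 1.** *Conjectures (C1)–(C4) are all false. More precisely:*

*(a) $\mu(A)=5$ and $\sigma(A)=6$. The graph $A$ is an excluded minor both for 4-flatness and for $\sigma\le5$.*

*(b) $\mu(B)=6$, and $B$ is an excluded minor for $\mu\le5$.*

*(c) Neither $A$ nor $B$ has a Heawood minor.*

Repeatedly adding a dominating vertex to $A$ raises both parameters by one each time [HLS, HP]. So $\mu\le k$ and $\sigma\le k$ define the same class exactly when $k\le4$.

A graph is *2-apex* if deleting at most two vertices makes it planar. The graph $A$ is the 11-vertex Andrásfai graph. It appeared in a computer search by Mattman and Pierce [MPi] as a minor-minimal graph that is not 2-apex. Its 22 edges are the fewest possible for a counterexample, since a graph with at most 21 edges is 2-apex or has a Heawood minor [BM].

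The second theorem explains where these examples come from. Let $G$ be embedded in the torus $T$, and identify $H_1(T;\mathbb Z)$ with $\mathbb Z^2$. Let $P(G)\subset\mathbb R^2$ be the convex hull of the total homology classes of all families of vertex-disjoint oriented cycles of $G$. This is a centrally symmetric lattice polygon, possibly degenerate. It goes back to Schrijver [S].

**Theorem 2.** *A graph $G$ embedded in the torus has $\sigma(G)\ge6$ if and only if the interior of $P(G)$ contains three pairwise linearly independent vectors of $2\mathbb Z^2$.*

By (1), a toroidal graph satisfying this condition is not 4-flat, and every other toroidal graph has $\mu\le5$.

**Corollary 3.** *For $m,n\ge3$, the grid $C_m\square C_n$ has $\sigma\ge6$ if and only if $\frac1m+\frac1n<\frac12$. The graphs*
$$C_{13}(2,3),\quad C_{15}(1,3),\quad C_{15}(1,5),\quad C_{19}(1,3),\quad C_3\square C_7$$
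*are further excluded minors for $\sigma\le5$. In particular, adding $A$ to the Heawood graphs does not repair (C3).*

The examples of [F] and [MNPP] are intrinsically knotted graphs that become linklessly embeddable after one deletion or contraction. This cannot happen on the torus.

**Corollary 4.** *Every intrinsically knotted toroidal graph has $\sigma\ge6$. It remains intrinsically linked after deleting any vertex, deleting any edge, or contracting any edge.*

We do not determine all excluded minors for $\mu\le5$, nor whether the first implication in (1) can be reversed.

## 2. Preliminaries

We use the following known facts.

- The parameter $\mu$ is minor-monotone, and $\mu(G)\le\mu(G-v)+1$ [CdV, HLS]. The same holds for $\sigma$ [HP].
- The class of 4-flat graphs is minor-closed. If $G-v$ is linklessly embeddable, then $G$ is 4-flat [H].
- Consequently, 2-apex graphs are 4-flat and have $\mu\le5$. They also have knotless embeddings [BBFFHL, OT].

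Sums of subgraphs are sums of edge sets mod 2. A subgraph is *even* if all its degrees are even. The next definition is a convenient form of van Kampen's obstruction.

A *link system* in $G$ is a finite graph $\mathcal L$ whose nodes $p$ carry even subgraphs $z_p\subset G$ as labels, such that:

- adjacent nodes have vertex-disjoint labels;
- at every node, the labels of its neighbours sum to zero.

Given an embedding $G\subset\mathbb R^3$, the *value* of $\mathcal L$ is
$$\sum_{pq\in E(\mathcal L)}\operatorname{lk}(z_p,z_q)\pmod 2.$$

**Lemma 5.** *The value does not depend on the embedding. If some link system has value 1, then $\sigma(G)\ge6$. Conversely, if $\sigma(G)\ge6$, then there is a link system of value 1 whose labels are cycles.*

*Proof.* The obstruction lies in the top cohomology group $H^4(\,\cdot\,;\mathbb Z/2)$ of the complex of unordered pairs of disjoint cells of $X(G)$. It is represented by the intersection cocycle of any generic map $X(G)\to\mathbb R^4$. It is nonzero exactly when it evaluates to 1 on some 4-cycle.

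The 4-cells are the unordered pairs of disjoint cycles of $G$. A set of such pairs is a 4-cycle exactly when, for each cycle $C$, the cycles paired with $C$ sum to zero. So every 4-cycle is a link system labelled by cycles. Conversely, a link system gives a 4-cycle: decompose each label into cycles and expand bilinearly.

Embed $G$ in $\mathbb R^3\times\{0\}$ and map the discs generically into $\mathbb R^3\times[0,\infty)$. Two discs with disjoint boundaries then have intersection number equal to the linking number of their boundaries. Thus the obstruction evaluates on a link system to its value. ∎

Given a basis of $H_1(T;\mathbb Z)$, we can embed $T$ as a standard torus in $\mathbb R^3$ with that basis as meridian and longitude. Two disjoint simple closed curves of class $(p,q)$ then have linking number $\pm pq$. A contractible simple closed curve has linking number zero with every disjoint curve on $T$.

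## 3. The graph A

**Proposition 6.** $\sigma(A)\ge6$.

*Proof.* For $i\in\mathbb Z/11$ consider the cycles
$$
\alpha_i=i+(0,1,2,3),\qquad \beta_i=i+(0,1,4,5,8),
$$
$$
\gamma_i=i+(0,3,6,9,1),\qquad F_i=i+(0,1,4,3).
$$
Take these as nodes. As edges take the following 77 pairs of disjoint cycles:
$$
\{\alpha_i,\alpha_{i+5}\},\quad \{\beta_i,\beta_{i+2}\},\quad \{\gamma_i,\gamma_{i+4}\},
$$
$$
\{\alpha_i,F_{i+5}\},\quad \{\beta_i,F_{i+6}\},\quad \{\gamma_i,F_{i+4}\},\quad \{F_i,F_{i+5}\}.
$$
By translation symmetry, it suffices to check the sum condition at $\alpha_0,\beta_0,\gamma_0$ and $F_0$. Listing edges gives
$$
\alpha_5+\alpha_6=F_5,\qquad \beta_2+\beta_9=F_6,\qquad \gamma_4+\gamma_7=F_4,
$$
$$
\alpha_6+\beta_5+\gamma_7=F_5+F_6.
$$
So this is a link system.

Label the point $(x,y)$ of the square grid by $x+3y \bmod 11$. This embeds $A$ in the torus $\mathbb R^2/\Lambda$, where $\Lambda$ has basis $(3,-1),(2,3)$. The cycles $F_i$ bound the faces. The other cycles have classes
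$$[\alpha_i]=(3,-1),\qquad[\beta_i]=(2,3),\qquad[\gamma_i]=(-1,4)=[\beta_i]-[\alpha_i].$$

Use the standard torus on which the $\alpha_i$ are meridians and the $\beta_i$ are longitudes. The eleven pairs $\{\gamma_i,\gamma_{i+4}\}$ have linking number $\pm1$, and all the other pairs have linking number zero. The value is therefore 1, and Lemma 5 applies. ∎

**Proposition 7.** $\mu(A)\le5$.

*Proof.* Suppose that a symmetric matrix $M$ satisfies condition 1 for $A$ and has corank at least 6. Replace $M$ by $-DMD$, where $D$ is a positive diagonal matrix. The edges $\{i,i+3\}$ form an odd cycle, so $D$ can be chosen to give
$$M_{i,i+3}=1\quad\text{for all } i.$$
Write $a_i=M_{i,i+1}>0$ and $d_i=M_{ii}$.

There is a nonzero $x\in\ker M$ vanishing at the five vertices $9,10,0,1,2$. Rows 1 and 10 of $Mx=0$ give $x_4=x_7=0$. Rows 0, 2 and 9 give
$$x_3+x_8=0,\qquad a_2x_3+x_5=0,\qquad a_8x_8+x_6=0.$$
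After scaling, we therefore have $(x_3,x_5,x_6,x_8)=(1,-a_2,a_8,-1)$. Rows 4, 3 and 5 now give
$$a_3=a_2a_4,\qquad d_3=-a_8,\qquad a_2d_5=a_5a_8-1. \tag{2}$$

The same argument proves (2) with all indices shifted by any constant. The first relation gives $a_{i+3}=1/a_i$, so the sequence $(a_i)$ has period 6. It also has period 11, so it is constant, and hence equal to 1. The second relation then says that every $d_i$ is $-1$. The third says that every $d_i$ is $0$. This is a contradiction. ∎

## 4. The graph B

**Proposition 8.** $\mu(B)\ge6$.

*Proof.* Index the vertices by $-5,\dots,5$. For $1\le i\le5$ put $s_i=x_i+x_{-i}$ and $t_i=x_i-x_{-i}$. Define five linearly independent forms:
$$
L=x_0-s_1-s_3,\qquad Y=3s_1+s_3+s_5,\qquad Z=3s_2+2s_3+s_4,
$$
$$
U=t_3+t_5-t_1-2t_2,\qquad V=t_4-2t_1-t_2.
$$
Let $M$ be the symmetric matrix with
$$x^{\mathsf T}Mx=3L^2+(U^2-UV+V^2)-YZ.$$
It has four positive eigenvalues and one negative eigenvalue. Its kernel is the 6-dimensional space $L=Y=Z=U=V=0$.

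**The sign pattern.** Expanding gives
$$
\begin{aligned}
3L^2-YZ={}&3x_0^2-6x_0s_1-6x_0s_3+3s_1^2+s_3^2-9s_1s_2-3s_1s_4\\
&-3s_2s_3-3s_2s_5-s_3s_4-2s_3s_5-s_4s_5,\\
U^2-UV+V^2={}&3t_1^2+3t_2^2+t_3^2+t_4^2+t_5^2+3t_1t_2-3t_1t_4\\
&-3t_2t_3-3t_2t_5-t_3t_4+2t_3t_5-t_4t_5.
\end{aligned}
$$
We have $M_{ij}=M_{-i,-j}$. Up to this reflection, the nonzero off-diagonal entries are as follows.

| $M_{ij}$ | pairs $(i,j)$ |
|---|---|
| $-1$ | $(3,4),\ (4,5),\ (4,-4),\ (5,-5)$ |
| $-2$ | $(3,-5)$ |
| $-3$ | $(0,1),\ (0,3),\ (1,2),\ (1,4),\ (2,3),\ (2,5),\ (2,-2)$ |
| $-6$ | $(1,-2)$ |

These pairs and their reflections are exactly the 23 edges of $B$.

**The Strong Arnold property.** Let $X$ be as in condition 3. Column $j$ of $X$ is a kernel vector $x$ that vanishes at $j$ and at its neighbours. Put $p=X_{0,2}$ and $q=X_{0,-2}$.

- In column 2 we have $x_{\pm1}=x_{\pm2}=0$ and $x_0=p$. The equations $L=Z=V=0$ give $s_3=p$, $s_4=-2p$ and $t_4=0$. Thus $X_{\pm4,2}=-p$. By reflection, $X_{\pm4,-2}=-q$.

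- In column 0 we have $x_{\pm1}=x_{\pm3}=0$, $x_2=p$ and $x_{-2}=q$. The equations $Z=V=0$ give $s_4=-3(p+q)$ and $t_4=p-q$. Thus $X_{4,0}=-p-2q$.

- In column 4 we have $x_1=x_{\pm4}=0$, $x_2=-p$ and $x_{-2}=-q$. The equations $Z=V=0$ give $s_3=\frac32(p+q)$ and $s_1=-t_1=\frac12(q-p)$. Then $L=0$ gives $X_{0,4}=p+2q$.

Since $X$ is symmetric, $p+2q=0$. By reflection, $q+2p=0$. Hence $p=q=0$, and $X$ vanishes on $S\times S$, where $S=\{0,\pm2,\pm4\}$.

The five kernel equations show that a kernel vector vanishing on $S$ is a multiple of
$$y=e_3-e_{-3}-e_5+e_{-5}.$$
Every vertex of $S$ is adjacent to $3$ or $-3$, so the columns of $X$ indexed by $S$ are zero. By symmetry, so are the rows indexed by $S$. Every column is therefore a multiple of $y$, and $X=c\,yy^{\mathsf T}$. The diagonal of $X$ is zero, so $c=0$. ∎

## 5. Minimality and the proof of Theorem 1

Let $W=C_{11}(1,2,3)$. Multiplication by 3 sends the differences $1,3,4$ to $3,-2,1$. It therefore embeds both $A$ and $B$ as spanning subgraphs of $W$.

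**Lemma 9.** *Let $H$ be a spanning subgraph of $W$. Then $H/e$ is 2-apex for every edge $e$. If $H$ has a vertex of degree 3, then $H$ itself is 2-apex.*

*Proof.* The graph $W-\{0,1,2\}$ is the cube of a path. It is planar, since it is built from a triangle by repeatedly inserting a vertex into a triangular face.

The graph $W-\{0,3,7\}$, with its vertices in the cyclic order $1,2,4,5,6,8,9,10$, is the square antiprism $C_8(1,2)$. It is also planar.

Every edge $vr$ of $W$ lies in a translate of one of these two triples. So there is a vertex $z$ such that $W-\{v,r,z\}$ is planar. Deleting $z$ and the merged vertex from $H/vr$ proves the first claim.

Now let $v$ have exactly three neighbours in $H$. Its neighbourhood in $W$ is covered by two triangles. We may therefore name its neighbours in $H$ as $p,q,r$ with $pq\in E(W)$. Choose $z$ for the edge $vr$ as above. In a plane drawing of $W-\{v,r,z\}$ we can insert $v$ and join it to the vertices of $\{p,q\}\setminus\{z\}$. Hence $H-\{r,z\}$ is planar. ∎

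*Proof of Theorem 1.* Deleting the vertex 2 from $B$ leaves a subgraph of $A$. Propositions 7 and 8 give
$$6\le\mu(B)\le\mu(A)+1\le6.$$
So $\mu(A)=5$ and $\mu(B)=6$.

The graph $A$ is 4-regular, so deleting any edge creates a vertex of degree 3. By Lemma 9, every proper minor of $A$ is 2-apex, and hence 4-flat. In particular, $\sigma(A)\le\sigma(A-v)+1\le6$. With Proposition 6, this proves (a).

Deleting $\{2,-2\}$ from $B$ gives $A$. Deleting any other edge creates a vertex of degree 3. By Lemma 9, every proper minor of $B$ has $\mu\le5$. This proves (b).

Heawood graphs have $\mu=6$, so none is a proper minor of $B$. The graph $B$ itself has 23 edges and is not a Heawood graph. This proves (c).

Thus $B$ disproves (C1), and $A$ disproves (C2), (C3) and (C4). ∎

## 6. Graphs on the torus

Fix $G\subset T$. An essential (non-contractible) cycle has a primitive class $u\in\mathbb Z^2$, defined up to sign, which we call its *slope*. Disjoint essential cycles have the same slope. The *colour* of a slope is its class mod 2, so there are three colours.

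Let $\Gamma_u$ be the graph whose vertices are the cycles of $G$ of slope $u$, two being adjacent when they are disjoint.

**Lemma 10.** *We have $\sigma(G)\ge6$ if and only if each of the three colours contains a slope $u$ for which $\Gamma_u$ is not bipartite.*

*Proof.* Suppose that $\Gamma_u$ is bipartite for every slope of some colour. Choose a standard torus on which this colour is $(1,1)$. Two disjoint cycles then have odd linking number exactly when both have this colour.

Consider any link system labelled by cycles. The nodes of this colour induce a bipartite graph. Every other neighbour of such a node is contractible. The sum condition, read in $H_1(T;\mathbb Z/2)$, shows that all degrees in the induced graph are even. A bipartite graph with even degrees has an even number of edges, so the value is 0. By Lemma 5, $\sigma(G)\le5$.

Conversely, choose an odd cycle in some $\Gamma_u$ for each of the three colours. Denote the vertices of these three odd cycles by $C_i$, where $i\pm1$ refers to the neighbours of $i$ in its own odd cycle. We extend them to a link system.

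A *face* is a component of $T\setminus G$. We regard sets of faces as mod 2 chains, and write $\mathbf T$ for the set of all faces. An even subgraph that is null-homologous mod 2 bounds exactly two sets of faces, and these are complementary.

Orient the cycles of each slope in parallel. Let $N_i$ be the set of faces in the annulus between $C_i$ and $C_{i+1}$ that lies to the left of $C_i$. Put
$$D_i=N_{i-1}+N_i+\mathbf T,\qquad\text{so that}\qquad \partial D_i=C_{i-1}+C_{i+1}.$$
A face whose closure meets $C_i$ lies in exactly one of $N_{i-1}$ and $N_i$. Hence the closures of the faces in $D_i$ miss $C_i$. Also, $\sum D_i=\mathbf T$ when $i$ runs over any one of the three odd cycles.

For a face $F$ put
$$y_F=\sum_{i\,:\,F\in D_i}C_i.$$
This sum has an odd number of terms of each colour. The three colours sum to zero, so $y_F$ is null-homologous mod 2. Let $D_F$ be the set of faces with $\partial D_F=y_F$ and $F\notin D_F$. Since $y_F$ misses $\overline F$, the closure of every face in $D_F$ misses $\overline F$.

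We claim that $F'\in D_F$ if and only if $F\in D_{F'}$. Take a generic path from $F$ to $F'$, and let $g_i$ be the parity of its number of crossings with $C_i$. Writing $[\,\cdot\,]$ for an indicator, we have mod 2
$$[F'\in D_F]=\sum_i[F\in D_i]\,g_i,\qquad [F\in D_i]+[F'\in D_i]=g_{i-1}+g_{i+1}.$$
The first identity also holds with $F$ and $F'$ exchanged. Therefore
$$[F'\in D_F]+[F\in D_{F'}]=\sum_i(g_{i-1}+g_{i+1})\,g_i=0,$$
which proves the claim.

Now take a node labelled $C_i$ for each $i$, and a node labelled $\partial F$ for each face $F$. Join $C_i$ to $C_{i\pm1}$ and to the faces in $D_i$. Join $F$ to the faces in $D_F$. Adjacent labels are disjoint. The neighbours of $C_i$ sum to $C_{i-1}+C_{i+1}+\partial D_i=0$, and those of $F$ sum to $y_F+\partial D_F=0$. So this is a link system.

Compute its value on a standard torus. An edge at a face node $F$ contributes 0, because the other label misses $\overline F$. An edge $C_iC_{i+1}$ contributes 1 exactly when its colour is $(1,1)$. The number of such edges is odd, so $\sigma(G)\ge6$. ∎

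Suppose now that $P=P(G)$ has nonempty interior. Then $G$ has cycles of two different slopes, so all essential cycles lie in one component. All faces of that component are discs. The other components lie inside these discs and affect neither $P$ nor any $\Gamma_u$, so we discard them.

Let $R$ be the *radial multigraph*. It is obtained by placing a node in each face and joining it to the vertex at each corner of that face. For a closed walk $\gamma$ in $R$, let $|\gamma|$ be its number of visits to vertices of $G$.

Part (a) of the next lemma is a form of Schrijver's theorem [S]. We include a proof because the same construction gives (b).

**Lemma 11.**

*(a) $P$ is defined by the finitely many inequalities $|\det(x,[\gamma])|\le|\gamma|$, where $\gamma$ runs over the essential cycles of $R$.*

*(b) $\Gamma_u$ is non-bipartite if and only if $2u\in\operatorname{int}P$.*

*Proof.* (a) Let $P'$ be the rational polygon defined by these inequalities. They then hold on $P'$ for all closed walks in $R$, by decomposing walks into cycles. A family of disjoint cycles of $G$ crosses $\gamma$ at most $|\gamma|$ times, so $P\subset P'$.

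Let $\frac rk u\in P'$, where $u$ is primitive and $r,k$ are positive integers. Lift $G$ and $R$ to the annulus $\mathbb R^2/\mathbb Zu$, and let $\tau$ generate the deck group. For lifted faces $F,F'$, let $d(F,F')$ be the least number of vertices of the lifted graph $G$ on a radial path between them.

Fix a lifted face $F_0$. The inequalities defining $P'$ give $k\,d(F_0,\tau^tF_0)\ge r|t|$ for all $t\in\mathbb Z$. Hence
$$h(F)=\min_{t\in\mathbb Z}\bigl(rt+k\,d(\tau^tF_0,F)\bigr)$$
is a well-defined integer. It satisfies $h(\tau F)=h(F)+r$. Moreover, $|h(F)-h(F')|\le k$ whenever $F$ and $F'$ share a vertex.

For each $j\in\mathbb Z$, the boundary of $\{F:h(F)\ge j\}$ is a finite even subgraph separating the two ends of the annulus. It therefore contains a cycle $\widehat C_j$ that can be oriented to have class $u$. Choose these cycles so that $\widehat C_{j+r}=\tau\widehat C_j$.

A vertex of $\widehat C_j$ is incident with a face where $h\ge j$ and with a face where $h<j$. Consequently:

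> (∗) The indices $j$ for which $\widehat C_j$ contains a given vertex lie among $k$ consecutive integers.

Project these cycles to closed walks $C_j$ in $G$, for $j\in\mathbb Z/r$. By (∗), these $r$ walks visit each vertex at most $k$ times in total.

Form the matrix whose $(v,w)$ entry is $1/k$ times the number of steps from $v$ to $w$ in these walks. By adding diagonal entries we can make it doubly stochastic. By Birkhoff's theorem, it is then a convex combination of permutation matrices. Each of these permutations gives a family of disjoint oriented cycles of $G$, while fixed points and transpositions contribute zero in homology. Hence $\frac rku\in P$, and $P'=P$.

(b) Suppose $2u\in\operatorname{int}P$. For large $k$, the construction above applies with $r=2k+1$. By (∗), each $C_j$ is a cycle. Every integer congruent to $k$ mod $2k+1$ has absolute value at least $k$, so (∗) also shows that $C_j$ and $C_{j+k}$ are disjoint. Thus $C_0,C_k,C_{2k},\dots$ is a closed walk of length $2k+1$ in $\Gamma_u$.

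Suppose instead that $2u\notin\operatorname{int}P$. By (a), some cycle $\gamma$ of $R$ has $|\gamma|\le2m$, where $m=|\det(u,[\gamma])|$. Every cycle of slope $u$ contains at least $m$ of the vertices of $G$ on $\gamma$. Two disjoint cycles of slope $u$ therefore partition these vertices. Fix one such vertex. Whether or not a cycle contains it defines a proper 2-colouring of $\Gamma_u$. ∎

*Proof of Theorem 2.* If $P$ has empty interior, then $G$ has at most one slope, and $\sigma(G)\le5$ by Lemma 10.

Otherwise put $K=\frac12\operatorname{int}P$. By Lemmas 10 and 11, $\sigma(G)\ge6$ if and only if $K$ contains primitive vectors of all three colours. Such vectors are pairwise independent.

Conversely, suppose that $K$ contains three pairwise independent lattice vectors. Let $u$ be a primitive vector in $K$ of greatest Euclidean length. Let $u^-$ and $u^+$ be its neighbours in the angular order of the primitive vectors in $K$.

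By convexity, the triangles with vertices $0,u,u^\pm$ contain no other lattice points. So $\det(u^-,u)=\det(u,u^+)=1$, and
$$u^-+u^+=cu,\qquad c=\det(u^-,u^+)\in\mathbb Z.$$
Since $K$ is symmetric and contains at least three slopes, the angle from $u^-$ to $u^+$ is less than $\pi$. Hence $c>0$. The choice of $u$ and the strict triangle inequality give $c<2$. So $c=1$, and $u^-,u,u^+$ have three different colours. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 3.* Let $v,w\in\mathbb Z^2$ be independent, and put $N=|\det(v,w)|$. Let $G(v,w)$ be the quadrangulation of $\mathbb R^2/\mathbb Z^2$ whose $N$ vertices are the points of $\frac1N(\mathbb Zv+\mathbb Zw)/\mathbb Z^2$. Its edges have displacement $\pm v/N$ (the *$v$-edges*) or $\pm w/N$ (the *$w$-edges*).

A family of disjoint cycles has at most $N$ edges. It follows that $P=\operatorname{conv}(\pm v,\pm w)$. Moreover, the class $v$ is attained only by the family of all $v$-edges, and similarly for $w$.

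The grid $C_m\square C_n$ is $G((m,0),(0,n))$. Its polygon satisfies the condition of Theorem 2 exactly when $(2,2)$ is an interior point, that is, when $\frac1m+\frac1n<\frac12$.

The five listed graphs are the graphs $G(v,w)$ in the following table.

| Graph | $v$ | $w$ | even $x$ with $(x,2)\in\operatorname{int}P$ | bounds on lattice points of $P$ other than $\pm w$ |
|---|---|---|---|---|
| $C_{13}(2,3)$ | $(2,3)$ | $(3,-2)$ | $-2,0,2$ | $\pm x\le2$ |
| $C_{15}(1,3)$ | $(0,3)$ | $(5,1)$ | $0,2$ | $x+2y\le6$ |
| $C_{15}(1,5)$ | $(1,3)$ | $(5,0)$ | $0,2$ | $x+y\le4$ |
| $C_{19}(1,3)$ | $(1,3)$ | $(6,-1)$ | $-2,0,2$ | $x+y\le4,\ \ 3y-x\le8$ |
| $C_3\square C_7$ | $(0,3)$ | $(7,0)$ | $-2,0,2$ | $\pm x+2y\le6$ |

To check the last column, note that each linear form attains its maximum on $P$ only at $w$ or $-w$, where it exceeds the stated bound by one. In every row the points $(2,0),(0,2),(2,2)$ are interior, so $\sigma\ge6$.

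Let $e$ be a $v$-edge. Then $v\notin P(G-e)$. A family of disjoint cycles in $G/e$ lifts to a family in $G$ of the same class that either uses $e$ or misses an end of $e$. Hence $w\notin P(G/e)$. The same holds with $v$ and $w$ exchanged. So every deletion or contraction of an edge removes $\pm v$ or $\pm w$ from the polygon.

If $\pm v$ is removed, the new polygon lies in the strip $|y|\le2$. If $\pm w$ is removed, the table shows that all its interior points in $2\mathbb Z^2$ lie on the two axes. In both cases Theorem 2 gives $\sigma\le5$.

So the five graphs are excluded minors for $\sigma\le5$. They are not 4-flat. Each has more than 22 edges, so by minimality none has $A$ or a Heawood graph as a minor. ∎

*Proof of Corollary 4.* Let $G\subset T$ have $\sigma(G)\le5$. We show that $G$ has a knotless embedding. If $G$ has at most one slope, use a standard torus on which every essential cycle is a meridian.

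Otherwise let $\|\cdot\|$ be the norm with unit ball $P$. Choose a basis $a,b$ of $\mathbb Z^2$ minimizing $\|a\|+\|b\|$. Then $\|a\|,\|b\|\le\|a\pm b\|$, so Theorem 2 gives $\|a\pm b\|\ge\frac12$.

Use the standard torus with meridian $a$ and longitude $b$, and suppose that some cycle is knotted. After changing signs and exchanging $a$ and $b$ if necessary, its class is $pa+qb$ with $p>q\ge2$.

The convex function $f(t)=\|ta+qb\|$ satisfies $f(0)\le f(q)$, so it is nondecreasing for $t\ge q$. Therefore
$$1\le q/2\le f(q)\le f(p)\le1.$$
Thus $q=2$, and the segment from $2a+2b$ to $pa+2b$ lies in $\partial P$.

By Lemma 11(a), this segment lies on a line $\det(x,[\gamma])=\pm|\gamma|$ for some essential cycle $\gamma$ of $R$. The class $[\gamma]$ is primitive, so $[\gamma]=\pm a$ and $|\gamma|=2$. Deleting the two vertices of $G$ on $\gamma$ leaves a graph in an annulus, together with any planar components discarded earlier. So $G$ is 2-apex, and again has a knotless embedding.

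Finally, suppose that $G-e$ or $G/e$ is linklessly embeddable. Then so is $G-v$, where $v$ is an end of $e$. And if any $G-v$ is linklessly embeddable, then $G$ is 4-flat and $\sigma(G)\le5$. By the first part, this is impossible when $G$ is toroidal and intrinsically knotted. ∎

## References

[BBFFHL] P. Blain, G. Bowlin, T. Fleming, J. Foisy, J. Hendricks, J. LaCombe, *Some results on intrinsically knotted graphs*, J. Knot Theory Ramifications 16 (2007), 749–760.

[BM] J. Barsotti, T. W. Mattman, *Graphs on 21 edges or fewer that are not 2-apex*, Involve 9 (2016), 591–621.

[CdV] Y. Colin de Verdière, *Sur un nouvel invariant des graphes et un critère de planarité*, J. Combin. Theory Ser. B 50 (1990), 11–21.

[F] J. Foisy, *A newly recognized intrinsically knotted graph*, J. Graph Theory 43 (2003), 199–209.

[GW] A. Georgakopoulos, M. Winter, *On 2-complexes embeddable in 4-space, and the excluded minors of their underlying graphs*, arXiv:2408.12681.

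[H] H. van der Holst, *Graphs and obstructions in four dimensions*, J. Combin. Theory Ser. B 96 (2006), 388–404.

[HLS] H. van der Holst, L. Lovász, A. Schrijver, *The Colin de Verdière graph parameter*, in Graph Theory and Combinatorial Biology, Bolyai Soc. Math. Stud. 7 (1999), 29–85.

[HP] H. van der Holst, R. Pendavingh, *On a graph property generalizing planarity and flatness*, Combinatorica 29 (2009), 337–361.

[KT] V. Kaluža, M. Tancer, *Even maps, the Colin de Verdière number and representations of graphs*, Combinatorica 42 (2022); arXiv:1907.05055.

[LS] L. Lovász, A. Schrijver, *A Borsuk theorem for antipodal links and a spectral characterization of linklessly embeddable graphs*, Proc. Amer. Math. Soc. 126 (1998), 1275–1285.

[MNPP] T. W. Mattman, R. Naimi, A. Pavelescu, E. Pavelescu, *Intrinsically knotted graphs with linklessly embeddable simple minors*, arXiv:2111.08859.

[MPa] T. W. Mattman, A. Pavelescu, *Three thousand obstructions to knotless embedding*, arXiv:2607.01414.

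[MPi] T. W. Mattman, M. Pierce, *The $K_{n+5}$ and $K_{3^2,1^n}$ families are obstructions to $n$-apex*, arXiv:1603.00885.

[OT] M. Ozawa, Y. Tsutsumi, *Primitive spatial graphs and graph minors*, Rev. Mat. Complut. 20 (2007), 391–406.

[RST] N. Robertson, P. Seymour, R. Thomas, *Sachs' linkless embedding conjecture*, J. Combin. Theory Ser. B 64 (1995), 185–227.

[S] A. Schrijver, *Graphs on the torus and geometry of numbers*, J. Combin. Theory Ser. B 58 (1993), 147–158.
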